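\documentclass[11pt]{article}

\usepackage{fullpage}
\usepackage{amsmath,amsthm,amssymb}
\usepackage[ruled,vlined,linesnumbered]{algorithm2e}
\usepackage{hyperref}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{claim}[theorem]{Claim}
\newtheorem{definition}[theorem]{Definition}

\newcommand{\R}{\mathbb{R}}
\newcommand{\W}{\mathcal{W}}
\newcommand{\eps}{\epsilon}
\DeclareMathOperator{\Ex}{\mathbb{E}}
\DeclareMathOperator{\Var}{Var}
\DeclareMathOperator{\median}{median}
\newcommand{\myparagraph}[1]{\medskip\noindent{\bf #1}}

\title{Precision Sampling via Order Statistics}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\maketitle

\begin{abstract}
The Precision Sampling Lemma of Andoni, Krauthgamer, and Onak [FOCS 2011]
recovers a sum $\sum_i a_i$ from adversarial estimates $\hat a_i$ whose
additive errors are chosen in advance, at random and pairwise independently.
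We give a short proof of the full lemma. Draw one uniform $u_i\in(0,1]$ per
term, ask for error proportional to $u_i$, and report
\[
  \sum_{j=1}^m \max\big\{\hat a_{(j)},\ (\hat a/u)_{(m)}\big\},
\]
where $v_{(j)}$ is the $j$th largest entry of $v$, and $m=O(\eps^{-2})$ for
relative error $\eps$. This is essentially the Priority Sampling estimator,
written in a form in which its robustness to errors is evident. What remains
is the error-free case, which follows from Chebyshev's inequality for a sum of
indicators.

The estimator does not need to know the scale of the sum. As a result, the
known sketches for $F_p$ moments, $p>2$, and for $\ell_p$ norms, $p\in[1,2]$,
follow from one argument, with no auxiliary sketch and no guessing of the norm.
\end{abstract}

\section{Introduction}

Precision Sampling was introduced by Andoni, Krauthgamer, and Onak
\cite{AKO10,AKO11} as an alternative to the Indyk--Woodruff technique
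\cite{IW05} for estimating frequency moments. It rests on one probabilistic
statement, the {\em Precision Sampling Lemma (PSL)}. This lemma is the main
result of \cite{AKO11}, where it yields a family of data-stream algorithms, and
it has also become a standard tool for approximating edit distance
\cite{AKO10,BCFN22,KMS23,HKNS26}.

In this paper we give a simpler proof of PSL, with the same bounds and under
the same assumption of pairwise independence. The proof keeps the adversary and
the randomness apart: one claim deals with the errors and involves no
probability, and the other deals with the sampling and involves no errors.
It uses nothing beyond Chebyshev's inequality.

\subsection{Streaming Applications}

The basic application of PSL is to estimate $\|x\|_p^p=\sum_i|x_i|^p$ within
factor $1+\eps$ from a random linear sketch $L:\R^n\to\R^S$. By linearity, such
a sketch can be maintained under positive and negative updates to $x$. The
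space $S$ counts real numbers. We recover the following bounds of \cite{AKO11}.

\begin{description}
\item[$\mathbf{F_p}$ moments, for $\mathbf{p>2}$:]
The space is $O(n^{1-2/p}\cdot p^2\eps^{-2-4/p}\log n)$
\cite[Theorem 3.1]{AKO11}.\footnote{The hidden constant is proportional to
$p/(p-2)$, both there and here. In \cite{AKO11} this factor enters through the
bound $O(k^\alpha/(1-\alpha))$ of their Appendix~A, with $\alpha=2/p$.}
The original algorithm normalizes $x$ using a separate sketch for $\|x\|_2$.

\item[$\mathbf{\ell_p}$ norms, for $\mathbf{1\le p\le 2}$:]
The space is $O(\eps^{-2-p}\log^2 n)$ \cite[Theorems 3.3 and 4.2]{AKO11}.
The original algorithm normalizes $x$ by testing a decreasing sequence of
guesses for the norm.
\end{description}

Our estimator needs no normalization, and Section~\ref{sec:apps} proves both
bounds at once. We do not revisit the results of \cite{AKO11} on cascaded
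norms, $\ell_p$-sampling, or lower bounds.

\subsection{Precision Sampling}

Suppose we wish to estimate $\sigma=\sum_{i=1}^n a_i$ for unknown $a_i\ge0$. We
first commit to a {\em precision} $w_i\ge1$ for each $i$, paying $\sum_i w_i$.
An adversary, who sees all the $a_i$ and all the $w_i$, then reveals each $a_i$
up to additive error $1/w_i$, and possibly a multiplicative error as well. To
get constant additive error by adding up the answers we would take
$w_i=\Theta(n)$ and pay $\Theta(n^2)$. PSL says that $O(n\log n)$ is enough, if
a small multiplicative loss is also allowed. We use the terminology of
\cite{AKO11}.

\begin{definition}[Approximator]
For $\tau,\rho\ge0$ and $f\ge1$, call a number $\hat\tau$ a
{\em $(\rho,f)$-approximator} to $\tau$ if $\tau/f-\rho\le\hat\tau\le f\tau+\rho$.
\end{definition}

Raising a negative approximator to $0$ preserves this property, so we take all
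approximators to be nonnegative.

\begin{lemma}[Precision Sampling Lemma]
\label{lem:psl}
Let $n\ge2$ and $\eps,\rho\in(0,1]$. There are a number $k\le 7/(\rho\eps^2)$,
a distribution $\W=\W(k)$ on $[1,\infty)$ determined by $k$, and a
deterministic algorithm $R$, for which the following hold.
\begin{description}
\item[Accuracy:]
Let $a_1,\ldots,a_n\ge0$ have sum $\sigma$, and draw $w_1,\ldots,w_n$ pairwise
independently from $\W$. With probability at least $2/3$, for every $f\ge1$ and
every choice of $(1/w_i,f)$-approximators $\hat a_i$ to the $a_i$, the output
of $R$ on $\{w_i\}_i$ and $\{\hat a_i\}_i$ is a nonnegative
$(\rho,fe^\eps)$-approximator to $\sigma$.
\item[Cost:]
Let $w$ be drawn from $\W$. For every $c\ge1$ there is an event $M=M(w)$ of
probability $1-n^{-c}$ with $\Ex[w\mid M]\le 2ck\ln n$. Moreover,
$\Ex[w^\alpha]=k^\alpha/(1-\alpha)$ for all $\alpha\in(0,1)$.
\end{description}
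\end{lemma}

This contains \cite[Lemma 1.2]{AKO11}, which assumes in addition that
$a_i\le1$, $\eps\in[1/n,1/3]$ and $\rho\ge1/n$, and fixes $f\le1.5$ in advance.
The proof is in Section~\ref{sec:proof}.

\myparagraph{Earlier proofs.}
In \cite{AKO11}, each $w_i$ is the maximum of $k$ reciprocals of uniform
variables. The reconstruction resamples these hidden variables conditioned on
$w_i$, and counts how many pass a threshold that depends on $\hat a_i$. The
analysis traps this count between two auxiliary counts that the adversary
cannot influence, treats large and small $\sigma$ separately, and finally
removes the resampling using the law of total variance.

Andoni \cite{And17} showed that one can instead divide by exponential variables
and take the maximum. A maximum is insensitive to small errors in its
arguments, and we borrow this way of handling the adversary. His argument is
very short, but one maximum gives only a constant-factor approximation.
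Bringmann, Cassis, Fischer, and Nakos \cite[Appendix B]{BCFN22} reach factor
$1+\eps$ by taking a median of many maxima. Theirs is the simplest proof for
factor $1+\eps$ that we know of, and recent work still refers to it
\cite{HKNS26}. It again has an array of hidden variables, resampled conditioned
on the precisions. It also relies on the exact law of a minimum of $n$
independent exponentials, so it does not give the pairwise independent
statement.

Our proof has one random variable per term. It needs no hidden variables,
resampling, median, or derandomization.

\subsection{Connection to Priority Sampling}
\label{sec:priority}

Priority Sampling \cite{DLT07}, known in statistics as sequential Poisson
sampling \cite{Ohl98}, gives item $i$ the priority $a_i/u_i$ for a uniform
$u_i$. It estimates $\sigma$ by summing $\max\{a_i,T\}$ over the $m$ items of
highest priority, where $T$ is the next highest priority. A resemblance to
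Precision Sampling was already pointed out in \cite[Section 1.3]{AKO11}. We
show that this estimator, applied directly to the adversary's answers, proves
PSL. (For convenience we let $T$ be the $m$th highest priority.)

The apparent obstacle is that the adversary can change which items are sampled.
However, every item with $a_i>T$ is in the sample, and every other sampled item
contributes exactly $T$. The estimate is therefore unchanged if we sum over the
$m$ {\em largest} items instead of the $m$ sampled ones. The sample then
disappears from the formula, and only order statistics are left.

For exact inputs, Thorup \cite{Tho13} proved that Priority Sampling is
concentrated under pairwise independence, even for subset sums. We need only
the total sum, for which Claim~\ref{clm:exact} gives a short direct proof. Like
Thorup, we compare the random threshold with a fixed one, a device used for
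counting distinct elements in \cite{BJK+02}. We also use that the estimate is
at least $mT$, as does the variance analysis of \cite{DFM+24}. Finally, Cohen,
Pagh, and Woodruff \cite{CPW20} apply estimators of this type to the output of
a heavy-hitters sketch, for $p\le2$; the algorithm in Section~\ref{sec:apps} is
close to theirs.

\section{Proof of the Precision Sampling Lemma}
\label{sec:proof}

For a nonnegative vector $v\in\R^n$, let $v_{(j)}$ be its $j$th largest entry,
with $v_{(j)}=0$ for $j>n$. Division of vectors is entry-wise. Set
$m=\lceil 6/\eps^2\rceil$ and $k=m/\rho$, so that $1\le k\le 7/(\rho\eps^2)$.

\myparagraph{The distribution $\W$.}
Let $w=k/u$, where $u$ is uniform in $(0,1]$.

\myparagraph{The reconstruction algorithm.}
Algorithm $R$ computes $u_i=k/w_i$ and outputs $P_u(\hat a)$, where
\begin{equation}
\label{eqn:P}
  P_u(v)=\sum_{j=1}^m\max\big\{v_{(j)},\ (v/u)_{(m)}\big\}.
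\end{equation}

The first claim compares $P_u(\hat a)$ with $P_u(a)$, and the second compares
$P_u(a)$ with $\sigma$.

\begin{claim}
\label{clm:stable}
Let $u\in(0,1]^n$, $\eta\ge0$ and $f\ge1$. If each $\hat a_i$ is an
$(\eta u_i,f)$-approximator to $a_i$, then $P_u(\hat a)$ is an
$(m\eta,f)$-approximator to $P_u(a)$.
\end{claim}

\begin{proof}
Entry by entry, $\hat a/u$ is an $(\eta,f)$-approximator to $a/u$, and since
$u_i\le1$, so is $\hat a$ to $a$. Order statistics and maxima preserve this
relation, because they are monotone and commute with the increasing maps
$z\mapsto fz+\eta$ and $z\mapsto z/f-\eta$. Now add up the $m$ terms of
\eqref{eqn:P}.
\end{proof}

\begin{claim}
\label{clm:exact}
If the $u_i$ are uniform in $(0,1]$ and pairwise independent, then
$e^{-\eps}\sigma\le P_u(a)\le e^{\eps}\sigma$ with probability at least
$1-2/(m\eps^2)\ge 2/3$.
\end{claim}

\begin{proof}
If fewer than $m$ of the $a_i$ are positive, then $P_u(a)=\sigma$. Otherwise,
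relabel so that $a_1\ge\cdots\ge a_n$, and write $P_u(a)=G(T)$, where
\[
  G(t)=\sum_{j=1}^m\max\{a_j,t\}\ \ge\ mt
  \qquad\text{and}\qquad
  T=(a/u)_{(m)}\ \ge\ a_m>0.
\]
Fix $s\in\{e^{-\eps}\sigma,e^{\eps}\sigma\}$. It suffices to show that $s$ lies
strictly between $\sigma$ and $G(T)$ with probability at most $1/(m\eps^2)$.
The function $G$ is continuous, nondecreasing and unbounded. Both $\sigma$ and
$G(T)$ are at least $G(a_m)=a_1+\cdots+a_m$, so we may assume that $s$ is too.
Hence $s=G(t)$ for some non-random $t\ge a_m$.

Let $N$ be the number of indices $i$ with $a_i/u_i\ge t$. Then
\[
  t\Ex[N]=\sum_{i=1}^n\min\{a_i,t\}=\sigma+mt-s,
\]
because $\min\{a_i,t\}$ equals $a_i+t-\max\{a_i,t\}$ for $i\le m$, and equals
$a_i$ for $i>m$. That is, $m-\Ex[N]=(s-\sigma)/t$.

If $\sigma<s<G(T)$, then $T>t$ and so $N\ge m>\Ex[N]$. If $G(T)<s<\sigma$, then
$T<t$ and so $N<m<\Ex[N]$. Either way, $|N-\Ex[N]|\ge|s-\sigma|/t$. As $N$ is a
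sum of pairwise independent indicators, $\Var[N]\le\Ex[N]\le\sigma/t$. By
Chebyshev's inequality and $t\le s/m$, such a deviation has probability at most
\begin{equation}
\label{eqn:cheb}
  \frac{t\sigma}{(s-\sigma)^2}
  \le\frac{s\sigma}{m(s-\sigma)^2}
  =\frac{1}{m\,(e^{\eps/2}-e^{-\eps/2})^2}
  \le\frac1{m\eps^2},
\end{equation}
as required.
\end{proof}

\begin{proof}[Proof of Lemma~\ref{lem:psl}]
For the cost, let $M$ be the event $w\le kn^c$, that is, $u\ge n^{-c}$. Then
\[
  \Ex[w\mid M]=\frac{k}{1-n^{-c}}\int_{n^{-c}}^1\frac{du}{u}\le 2ck\ln n
  \qquad\text{and}\qquad
  \Ex[w^\alpha]=k^\alpha\int_0^1\frac{du}{u^\alpha}=\frac{k^\alpha}{1-\alpha}.
\]
For the accuracy, we have $1/w_i=(\rho/m)u_i$, so by Claim~\ref{clm:stable} the
output is always a $(\rho,f)$-approximator to $P_u(a)$. On the event of
Claim~\ref{clm:exact}, which involves neither $f$ nor $\hat a$, it is therefore
a $(\rho,fe^\eps)$-approximator to $\sigma$.
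\end{proof}

\myparagraph{Running time and high probability.}
With linear-time selection, $R$ runs in time $O(n)$. If the $u_i$ are fully
independent, we may apply Bernstein's inequality to $N$ in place of
Chebyshev's. Since $|s-\sigma|\le2\sigma$, it bounds the probability of the
one-sided deviation by $\exp(-(s-\sigma)^2/(4t\sigma))$, which is at most
$e^{-m\eps^2/4}$ by \eqref{eqn:cheb}. Thus $m=\lceil4\eps^{-2}\ln(2/\delta)\rceil$
gives failure probability at most $\delta$, and we also obtain the version of
PSL in \cite{BCFN22}.

\section{Applications: $F_p$ Moments and $\ell_p$ Norms}
\label{sec:apps}

Following \cite{AKO11}, we rescale the coordinates of $x$ at random and store
the result in a CountSketch \cite{CCF02}; see Alg.~\ref{alg:norm}. The
simplification is that the additive error does not appear in \eqref{eqn:P}. We
may therefore choose it in the analysis, as a multiple of the unknown
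$\|x\|_p^p$.

Each of the families $\{u_i\}_i$, $\{h_j(i)\}_i$ and $\{g_j(i)\}_i$ below is
uniform and pairwise independent, and different families are independent. As
usual, the estimator has access to these random choices.

\begin{algorithm}[!h]
\caption{Sketch $L$ (lines 1--2) and estimator $E$ (lines 3--4) for
$\|x\|_p^p$. It uses $l$ tables of $B$ cells each, and
$m=\lceil6/\eps^2\rceil$.}
\label{alg:norm}
Draw $u_i\in(0,1]$, and let $y_i=x_i/u_i^{1/p}$ for $i\in[n]$.\\
For $j\in[l]$, draw $h_j:[n]\to[B]$ and $g_j:[n]\to\{-1,+1\}$, and store
$H_j(b)=\sum_{i:\,h_j(i)=b}g_j(i)y_i$ for all $b\in[B]$.\\
For $i\in[n]$, let $\hat y_i=\median_{j\in[l]}|H_j(h_j(i))|$ and
$\hat a_i=u_i\hat y_i^{\,p}$.\\
Return $P_u(\hat a)$.
\end{algorithm}

\begin{theorem}
\label{thm:norm}
Let $n\ge2$, $p\ge1$ and $0<\eps<1/3$. There are a random linear map
$L:\R^n\to\R^S$ and a deterministic estimator $E$ such that, for each
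$x\in\R^n$, the value $E(Lx)$ is within factor $1+\eps$ of $\|x\|_p^p$ with
probability at least $0.51$. Here
\[
  S=\begin{cases}
    O\big(\eps^{-2-p}\log^2n\big) & \text{if } p\le2,\\[2pt]
    O\big(\tfrac{p}{p-2}\cdot n^{1-2/p}\,p^2\eps^{-2-4/p}\log n\big) & \text{if } p>2,
  \end{cases}
\]
with absolute hidden constants.
\end{theorem}

\begin{proof}
Assume $x\ne0$, as otherwise the output is $0$. Let $a_i=|x_i|^p$, so that
$\sigma=\|x\|_p^p$, and put
\[
  q=\min\{p,2\},\qquad \gamma=\eps/p,\qquad
  \Delta=\gamma(\sigma/m)^{1/p},\qquad
  \Lambda=\int_{1/(20n)}^1u^{-q/p}\,du.
\]
We run Alg.~\ref{alg:norm} with
$B=\lceil60\Lambda n^{1-q/p}m^{q/p}\gamma^{-q}\rceil$ and a large enough odd
$l=O(\log n)$. Since $\Lambda=\ln(20n)$ for $p\le2$ and $\Lambda\le p/(p-2)$
for $p>2$, the space $S=lB$ is as stated. The next claim is the usual analysis
of CountSketch, carried out with $q$th moments as in \cite{AKO11}.

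\begin{claim}
\label{clm:cs}
With probability at least $17/20$, we have $\big|\hat y_i-|y_i|\big|\le\Delta$
for all $i\in[n]$.
\end{claim}

\begin{proof}
Except with probability $1/20$, all the $u_i$ are at least $1/(20n)$. The sum of
$|y_i|^q$ over the indices with $u_i\ge1/(20n)$ has expectation
$\Lambda\|x\|_q^q\le\Lambda n^{1-q/p}\sigma^{q/p}$, by H\"older's inequality. So
by Markov's inequality, with probability at least $18/20$,
\[
  \|y\|_q^q\le20\Lambda n^{1-q/p}\sigma^{q/p}\le B\Delta^q/3.
\]
Fix such a $u$, and fix $i$ and $j$. Let $I$ be the set of $i'\ne i$ with
$h_j(i')=h_j(i)$. Then $H_j(h_j(i))=\pm y_i+Z$, where
$Z=\sum_{i'\in I}g_j(i')y_{i'}$. Since $q\le2$, Jensen's inequality over the
signs gives
\[
  \Ex\big[|Z|^q\big]
  \le\Ex\Big[\Big(\sum_{i'\in I}y_{i'}^2\Big)^{q/2}\Big]
  \le\Ex\Big[\sum_{i'\in I}|y_{i'}|^q\Big]
  \le\frac{\|y\|_q^q}{B}\le\frac{\Delta^q}{3}.
\]
Hence $|Z|\le\Delta$ with probability at least $2/3$. By a Chernoff bound over
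the $l$ tables, the median $\hat y_i$ is within $\Delta$ of $|y_i|$ except with
probability $1/(20n)$. A union bound over $i$ finishes the proof.
\end{proof}

The events of Claims~\ref{clm:exact} and~\ref{clm:cs} hold together with
probability at least $2/3-3/20>0.51$; assume that they do. For every $z\ge0$,
convexity of the $p$th power gives
\[
  (z+\Delta)^p
  \le(1-\gamma)\Big(\frac{z}{1-\gamma}\Big)^p+\gamma\Big(\frac{\Delta}{\gamma}\Big)^p
  \le e^\eps z^p+\frac{\eps\sigma}{m},
\]
where we used $(1-\gamma)^{1-p}=(1+\frac{\eps}{p-\eps})^{p-1}\le e^\eps$ and
$\gamma\le\eps$. Taking $z=|y_i|$ and then $z=\hat y_i$ shows that
$\hat y_i^{\,p}$ is an $(\eps\sigma/m,e^\eps)$-approximator to
$|y_i|^p=a_i/u_i$. After multiplying by $u_i$, this is the hypothesis of
Claim~\ref{clm:stable} with $\eta=\eps\sigma/m$ and $f=e^\eps$. Therefore
\[
  (e^{-2\eps}-\eps)\,\sigma\le P_u(\hat a)\le(e^{2\eps}+\eps)\,\sigma.
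\]
Running the algorithm with $\eps/4$ in place of $\eps$ gives factor $1+\eps$.
\end{proof}

An update to $x$ changes one cell in each table, so it takes $O(\log n)$
arithmetic operations, as in \cite{AKO11}.

\end{document}
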